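\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Neg}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\nn}{\hat n}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Persistent and unbounded Wigner negativity for a time-modulated driven dissipative nonlinear oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that periodic modulation of a linear driving force can keep the Wigner negativity of a damped Kerr oscillator above any prescribed level at every instant after the transient. This holds for a vacuum reservoir and for every nonzero ratio of nonlinearity to damping. No multiphoton drive, measurement or engineered dissipation is used. We also find the optimal growth of sustained negativity with the mean excitation number $\bar n$. Under linear damping no Hamiltonian, however modulated, gives a time-averaged negativity above $C\sqrt{\ln\ln\bar n}$, and a strongly nonlinear Kerr oscillator with a modulated force maintains $c\sqrt{\ln\ln\bar n}$. Here $c$ and $C$ are positive absolute constants. A four-level example has a negative Wigner function and sub-Poissonian statistics throughout the period.
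\end{abstract}

\maketitle

\section{INTRODUCTION}

The driven and damped Kerr oscillator describes optical cavities, superconducting resonators and nanomechanical beams. It is a standard setting in which to ask how much quantum interference survives dissipation. For a constant force and a vacuum reservoir the steady state is known exactly \cite{DW}, and its Wigner function is nonnegative for all parameters \cite{Kh,RC}. Negative values can be recovered by conditioning on photodetection \cite{KBL} or, under parametric driving, by filtering the output field \cite{SJQ}.

Gevorgyan, Shahinyan and Kryuchkyan \cite{GSK} found numerically that time modulation changes this picture. With a sinusoidally varying force or nonlinearity, the unconditional Wigner function becomes negative during parts of each period, long after the damping time. The sub-Poissonian statistics also improve during parts of the period. In their bistable examples the negative region shrinks as the excitation number is scaled up.

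Later work has gone further in two directions. The first concerns transients. A weak Kerr nonlinearity, enhanced by a large displacement, can prepare Fock states \cite{LRC} and perform arbitrary gates on finitely many levels, even with a linear drive alone \cite{Yuan}. Transient negativity also survives loss in the macroscopic limit \cite{Raza}. The second direction adds other couplings. Stationary Wigner-negative states and near-Fock states can be obtained with auxiliary dissipative systems \cite{Rips,LL}, and Liu and Li \cite{LL} also study the loss cascade fed by a coherent multiphoton drive. General conditions for a state to be stationary under some Hamiltonian, with the dissipator fixed, are given in Refs.~\cite{Sauer,LRG,Malv}. To our knowledge, none of this work determines how much negativity can be \emph{sustained} against linear damping, or whether that amount is finite.

In this paper we answer these questions. Our main result is that a modulated force sustains arbitrarily large negativity during the whole period, for any nonzero nonlinearity. We also show that the largest sustainable negativity is of order $\sqrt{\ln\ln\bar n}$. The upper bound applies to every Hamiltonian and every bath temperature. It therefore covers both modulation schemes of Ref.~\cite{GSK} in their regular, bistable and chaotic regimes. All results are analytical.

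The paper is arranged as follows. Section II describes the model and states the results. Section III constructs forces that hold the oscillator near a prescribed mixed state. Section IV evaluates the interference patterns of such states and proves the upper bound. Section V concludes.

\section{Model: excitation numbers and negativity}

We put $\hbar=1$ and measure time in units of the damping time, so that $\gamma=1$. With $\nn=a^\dagger a$ and $\DD[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the master equation is
\begin{equation}\label{me}
\dot\rho=-i[H(t),\rho]+(N+1)\DD[a]\rho+N\DD[a^\dagger]\rho ,
\end{equation}
where $N$ is the thermal occupation of the bath. For the Kerr oscillator
\begin{equation}\label{kerr}
H(t)=\Delta\nn+\chi\nn^2+f(t)a^\dagger+f(t)^*a .
\end{equation}
The force $f$ is complex, so both its amplitude and its phase may be modulated.

Let $D(z)$ be the displacement operator and $\Pi_z=D(z)(-1)^{\nn}D(z)^\dagger$. The Wigner function and the negativity \cite{KZ} are
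\begin{equation}
W_X(z)=\frac2\pi\Tr X\Pi_z,\qquad \Neg(\rho)=\int|W_\rho(z)|\,d^2z-1 .
\end{equation}
Displacements and rotations leave $\Neg$ unchanged. For operators, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ denote the trace, Hilbert--Schmidt and operator norms. We shall use
\begin{equation}\label{wfacts}
|W_X(z)|\le\frac2\pi\|X\|_1,\qquad \int|W_X|^2d^2z=\frac1\pi\|X\|_2^2 .
\end{equation}

A state is called \emph{regular} if all moments of $\nn$ are finite. We use the generation theorem of Ref.~\cite{GMR}, Sec.~3.2. Suppose that a Lindblad generator is polynomial in $a,a^\dagger$, has continuous coefficients, and obeys $\Tr[(\nn+1)^k\LL(t)\rho]\le C_k\Tr[(\nn+1)^k\rho]$ for all $k$ and all states with finite Fock support. Then it generates a unique positive, trace-preserving evolution, which preserves regularity and solves the master equation on regular states. The condition holds for Eq.~(\ref{me}) whenever $H$ is a Kerr term plus a polynomial of degree two, with bounded coefficients.

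For Eq.~(\ref{kerr}) with $N=0$ and $|f|\le F$, the force contributes at most $C_kF\langle(\nn+1)^{k-1/2}\rangle$ to $d\langle\nn^k\rangle/dt$. The loss contributes at most $-k\langle\nn^k\rangle+C_k\langle(\nn+1)^{k-1}\rangle$. Young's inequality then gives
\begin{equation}\label{mom}
\langle\nn^k\rangle_t\le e^{-t/2}\langle\nn^k\rangle_0+C_k(1+F)^{2k},
\end{equation}
with constants independent of $\chi$ and $\Delta$.

Our results are the following.

\begin{theorem}\label{t1}
Let $N=0$. For every $\Delta$, every $\chi\neq0$ and every $M>0$ there is a smooth periodic force $f$ such that every regular solution of Eqs.~(\ref{me}) and (\ref{kerr}) satisfies $\liminf_{t\to\infty}\Neg(\rho(t))\ge M$.
\end{theorem}

\begin{theorem}\label{t2}
Let $N=\Delta=0$. There is an absolute constant $c>0$ with the following property. For every $\bar n\ge25$ there are $\chi$ and a smooth periodic $f$ such that every regular solution satisfies
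\[
\limsup_{t\to\infty}\langle\nn\rangle_t\le\bar n,\qquad
\liminf_{t\to\infty}\Neg(\rho(t))\ge c\sqrt{\ln\ln\bar n}.
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $N\ge0$ and let $H(t)$ be arbitrary self-adjoint operators. Let $\rho(t)$ be a solution of Eq.~(\ref{me}) that is continuously differentiable in trace norm, with $H\rho$ of trace class and $\sup_t\langle\nn^2\rangle_t<\infty$. Suppose that the upper long-time average of $\langle\nn\rangle-|\langle a\rangle|^2$ is at most $\bar n$, where $\bar n\ge25$. Then, with an absolute constant $C$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\Neg(\rho(t))\,dt\le C\sqrt{\ln\ln\bar n}.
\]
\end{theorem}

\section{Holding a mixed state by time modulation}

In this section $N=0$. We call the span of $|0\rangle,\dots,|d-1\rangle$ the \emph{block} and denote its projector by $P$. Let $S_0\subset\{0,\dots,d-1\}$ contain no two consecutive integers. Put $e_j=|j\rangle$ for $j\notin S_0$, and let $(e_j)_{j\in S_0}$ be any orthonormal basis of the span of the remaining levels of the block. Consider the Markov chain with rates
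\begin{equation}\label{rates}
w_{ij}=|\langle e_i|a|e_j\rangle|^2\qquad(j\to i,\ i\neq j).
\end{equation}
If it has a unique stationary distribution $p$, we call $\rho_*=\sum_jp_j|e_j\rangle\langle e_j|$ a \emph{cascade state}. Stationarity of $p$ is the spectral stabilizability condition of Refs.~\cite{LRG,Malv}.

\begin{proposition}\label{hold}
Let $\rho_*$ be a cascade state and $\eta>0$. In each of the following cases there is a smooth periodic $f$ such that every regular solution obeys
\begin{equation}\label{close}
\limsup_{t\to\infty}\|\rho(t)-V(t)\rho_*V(t)^\dagger\|_1\le\eta .
\end{equation}
(a) $\Delta$ and $\chi\neq0$ are arbitrary, and $V(t)$ is a displacement times a rotation.

\noindent(b) $\Delta=0$, $\chi$ is suitably large, and $V(t)=e^{-i\chi t\nn^2}$. In this case $\langle\nn\rangle$ and $\langle\nn^2\rangle$ also end up within $\eta$ of their values in $\rho_*$.
\end{proposition}

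\subsection{Control inside the block and averaging}

\begin{lemma}\label{block}
Let $\LL$ be a Lindblad generator on the block with $\langle e_i|\LL(|e_j\rangle\langle e_j|)|e_i\rangle=w_{ij}$ for $i\ne j$. Let operators $J_k,J_k^\dagger$ generate the Lie algebra $sl(d,\mathbb C)$, and put $H_u=\sum_ku_kJ_k+{\rm h.c.}$ For every $\eta>0$ there are $\tau>0$ and a smooth $\tau$-periodic $u$, vanishing near the multiples of $\tau$, such that
\[
\dot\sigma=-i[H_u,\sigma]+\LL\sigma
\]
has a $\tau$-periodic solution $\sigma_p$ that attracts all block states uniformly and obeys $\sup_t\|\sigma_p(t)-\rho_*\|_1\le\eta$. This remains true if, on each period, $u(t)$ is replaced by $\lambda u(\lambda t)$ followed by zero, for any $\lambda\ge1$.
\end{lemma}

\emph{Proof.} Take a traceless Hermitian $K$ with eigenvectors $e_j$ and distinct eigenvalues, and put $\LL_\Lambda=-i\Lambda[K,\cdot]+\LL$. Suppose $\LL_\Lambda X_\Lambda=0$ and $\|X_\Lambda\|_1=1$. Any limit point $X$ as $\Lambda\to\infty$ commutes with $K$, so it is diagonal in the basis $e_j$. The diagonal of $\LL X_\Lambda$ vanishes, hence so does that of $\LL X$. Thus $X$ is a nonzero multiple of $\rho_*$.

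For large $\Lambda$ the kernel of $\LL_\Lambda$ therefore has no nonzero traceless element. The stationary state $\rho_\Lambda$ is unique and tends to $\rho_*$. Fix such a $\Lambda$ with $\|\rho_\Lambda-\rho_*\|_1\le\eta/2$. In finite dimension a unique stationary state of a Lindblad equation is globally attractive \cite{SW}. Hence $e^{T_0\LL_\Lambda}$ contracts traceless Hermitian matrices by a factor $1/4$ for some $T_0$.

By the Chow--Rashevskii theorem \cite{Mont}, the controlled paths of $i\dot U=H_uU$ that start at $1$ and stay within $\delta$ of it reach a neighborhood of $1$ in $SU(d)$. There is no drift term, so such a path can be traversed in any time, with smooth controls vanishing near the endpoints. For small $\tau$ we can thus arrange $U(\tau)=e^{-i\Lambda K\tau}$. We repeat this control periodically. Then $R(t)=U(t)e^{i\Lambda Kt}$ is periodic and equals $1+O(\delta)$, also after compression by $\lambda$.

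The generator for $R^\dagger\sigma R$ is $\LL_\Lambda+O(\delta)$. For small $\delta$, its propagator over any interval of length $T_0$ contracts differences of states by $1/2$ and moves $\rho_\Lambda$ by $O(\delta)$. So there is a unique, attracting periodic solution, and it stays within $O(\delta)$ of $\rho_\Lambda$. $\square$

We shall realize $H_u$ as an average. Suppose that in some unitary frame the exact generator is $\LL(t)=\bar\LL(t)+\sum_{j\ne0}e^{ij\omega t}\LL_j(t)$. Let $\tilde\rho$ be an exact solution, let $\dot\sigma=\bar\LL\sigma$, and put $X_j=\LL_j\sigma$. In our applications only finitely many $X_j$ are nonzero. The operator $\sigma+\sum_je^{ij\omega t}X_j/(ij\omega)$ solves the exact equation up to the residual $\sum_je^{ij\omega t}(\dot X_j-\LL X_j)/(ij\omega)$. Duhamel's formula and contractivity give
\begin{equation}\label{avg}
\|\tilde\rho(t)-\sigma(t)\|_1\le\|\tilde\rho(0)-\sigma(0)\|_1+\frac{2+t}{\omega}\sup_{[0,t]}\sum_j\big(\|X_j\|_1+\|\dot X_j\|_1+\|\LL X_j\|_1\big).
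\end{equation}

Each averaged equation below is $\tau$-periodic, has a banded Hamiltonian commuting with $P$, and restricts on the block to the equation of Lemma~\ref{block}. Its dissipator is either $\DD[a]$ or
\[
\DD_s=\sum_{n\ge1}\DD\big[\sqrt n\,|n-1\rangle\langle n|\big].
\]

\begin{lemma}\label{return}
For such an equation and each $E<\infty$, we have $\|\sigma(t)-\sigma_p(t)\|_1\to0$ uniformly over all solutions with $\sup_{t\ge0}\Tr\nn\sigma(t)\le E$.
\end{lemma}

\emph{Proof.} The population $\Tr P\sigma$ has derivative $d\,\sigma_{dd}\ge0$. If it is constant over one period, then $\sigma|d\rangle=0$ there, by positivity. The equation for $\sigma_{dd}$ now forces $\sigma_{d+1,d+1}=0$. Induction gives $\Tr P\sigma=1$. These equations each involve finitely many matrix elements, so they hold for all initial states by continuity.

The gain of $\Tr P\sigma$ in one period is thus a positive continuous function on the compact set $\{\Tr\nn\sigma\le E,\ \Tr P\sigma\le1-\delta\}$, and it has a positive minimum. After a bounded number of periods $\Tr P\sigma>1-\delta$, and then $\sigma$ is within $2\sqrt\delta$ of a block state. Lemma~\ref{block} and contractivity finish the proof. $\square$

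\subsection{Arbitrary nonlinearity}

We prove part (a). The displaced-frame blockade is due to Lingenfelter, Roberts and Clerk \cite{LRC}. Its controllability and the waveform (\ref{beta}) are due to Yuan \emph{et al.} \cite{Yuan}. Averaging alone controls only a finite time, since population that leaks from the block might accumulate in a highly excited state. We prevent this by alternating two modulation frequencies.

Put $J=a^\dagger(\nn-d+1)$, which commutes with $P$. The operator $[J,J^\dagger]$ is diagonal, with entries $-3n^2+(4d-3)n-(d-1)^2$. Their successive differences are distinct. By a Vandermonde argument, the repeated commutators of $[J,J^\dagger]$ with $J$ span all $|n+1\rangle\langle n|$ in the block. So $J$ and $J^\dagger$ generate $sl(d,\mathbb C)$.

Apply Lemma~\ref{block}, with tolerance $\eta/2$, to the control operator $2\chi J$ and to $\LL=-i[\chi a^{\dagger2}a^2,\cdot]+\DD[a]$. Define
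\[
\vartheta(t)=\int_0^t\big(\Delta+\chi+8\chi|u|^2\big)ds .
\]
Compression multiplies $\int_0^\tau|u|^2$ by $\lambda$, so we may assume $\vartheta(\tau)\in2\pi\mathbb Z$. From now on $u$ is fixed, and the constants of this subsection may depend on it. For a frequency $\Omega\ge1$ set
\begin{gather}
\beta=u(t)\big(1+i\sqrt2\cos\Omega t\big),\qquad \alpha=\beta e^{-i\vartheta},\label{beta}\\
f=i\dot\alpha+\tfrac i2\alpha-\big[\Delta+(2d-1)\chi+2\chi|\alpha|^2\big]\alpha .\label{force}
\end{gather}
Then $|f|\le C\Omega$. The frame $V=D(\alpha)e^{-i\vartheta\nn}$ is the identity at multiples of $\tau$. Substitution shows that $\tilde\rho=V^\dagger\rho V$ has the dissipator $\DD[a]$ and the Hamiltonian
\[
\chi a^{\dagger2}a^2+\chi\big(2\beta J+\beta^2a^{\dagger2}+{\rm h.c.}\big)+4\chi\big(|\beta|^2-2|u|^2\big)\nn .
\]
Over the fast phase, $\beta$, $\beta^2$ and $|\beta|^2$ average to $u$, $0$ and $2|u|^2$. The averaged Hamiltonian is therefore
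\[
\bar H=\chi a^{\dagger2}a^2+2\chi(uJ+{\rm h.c.}).
\]
The shift $a\to a-u$ removes its cubic terms, so the averaged equation is well posed by Sec.~II.

The observable $O=(\bar H/\chi)^4$ commutes with $\bar H$ and equals $\nn^8$ plus a polynomial of degree at most $15$ in $a,a^\dagger$. In the Heisenberg picture $\DD[a]$ multiplies $a^{\dagger j}a^k$ by $-(j+k)/2$. Hence $d\langle O\rangle/dt$ is $-8\langle\nn^8\rangle$ plus terms of degree at most $15$, and so $d\langle O\rangle/dt\le-\langle O\rangle+C$. Regular averaged solutions thus satisfy
\begin{equation}\label{avgmom}
\Tr\nn^8\sigma(t)\le C\big(1+e^{-t}\Tr\nn^8\sigma(0)\big).
\end{equation}
The operators in the sum in Eq.~(\ref{avg}) consist of terms $Q_1\sigma Q_2$, with polynomials $Q_{1,2}$ of degree at most $7$ and coefficients bounded uniformly in $\Omega$. Since $\|Q_1\sigma Q_2\|_1\le\|Q_1\sqrt\sigma\|_2\|\sqrt\sigma Q_2\|_2$, the averaging error over a time $T\ge1$ is at most
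\begin{equation}\label{err}
CT\,\Omega^{-1}\big(1+\Tr\nn^8\sigma(0)\big).
\end{equation}

Now take $\omega$ large, and let $T$ be the multiple of $2\tau$ nearest to $(\ln\omega)^2$. Use Eq.~(\ref{force}) with $\Omega=\omega$ on $[0,T]$ and with $\Omega=\omega^{18}$ on $[T,2T]$, and repeat. This force is smooth and $2T$-periodic. Below, $o(1)$ refers to $\omega\to\infty$ and does not depend on the initial state.

By Eq.~(\ref{mom}), every regular solution eventually has $\langle\nn^8\rangle\le C\omega^{288}$. Consider any later period. During its first half the force is $O(\omega)$, so at the midpoint
\[
\langle\nn^8\rangle\le Ce^{-T/2}\omega^{288}+C\omega^{16}\le C'\omega^{16}.
\]
During the second half $\tilde\rho$ follows the averaged solution with the same initial value, with error $O(T\omega^{-2})$ by Eq.~(\ref{err}). By Eq.~(\ref{avgmom}), that solution has energy $O(1)$ once a time $T/2$ has passed. Lemma~\ref{return} shows that $\tilde\rho$ is within $o(1)$ of $\sigma_p$ at the end of the period.

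Throughout the next period we compare $\tilde\rho$ with $\sigma_p$ itself, which lies in the block. By Eq.~(\ref{err}) their distance stays below $o(1)+CT/\omega$. This applies to all sufficiently late periods, and part (a) follows for large $\omega$. $\square$

\subsection{Strong nonlinearity}

For part (b) we address the transitions separately. Since $S_0$ has no consecutive elements, the sum $\langle e_i|a|e_j\rangle=\sum_n\sqrt n\langle e_i|n-1\rangle\langle n|e_j\rangle$ has at most one nonzero term. Hence $\DD_s$ also produces the rates (\ref{rates}). Apply Lemma~\ref{block}, with tolerance $\eta/(2d^2)$, to $\LL=\DD_s$ and $J_n=|n\rangle\langle n-1|$ for $1\le n<d$. Take $\chi\tau\in2\pi\mathbb N$ and the $\tau$-periodic force
\[
f(t)=\sum_{n=1}^{d-1}n^{-1/2}u_n(t)e^{-i\chi(2n-1)t}.
\]
In the frame $V=e^{-i\chi t\nn^2}$ the operator $a$ becomes $\sum_n\sqrt n\,e^{-i\chi(2n-1)t}|n-1\rangle\langle n|$. The generator is then $-i[H_u,\cdot]+\DD_s$ plus terms oscillating at nonzero multiples of $2\chi$.

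The bound on $|f|$ is independent of $\chi$. By Eq.~(\ref{mom}), so is the late-time bound on $\langle\nn^4\rangle$. Given $\delta>0$, every late state is therefore within $\delta$ of a state supported on the lowest $d'\ge d$ levels, with $d'$ independent of $\chi$. The averaged equation preserves this support. By Lemma~\ref{return} it brings such a state within $\delta$ of $\sigma_p$ in a time $t_0$ independent of $\chi$.

For any late $t$, apply Eq.~(\ref{avg}) from the last multiple of $\tau$ before $t-t_0$. We obtain $\|\tilde\rho(t)-\sigma_p(t)\|_1\le2\delta+O(1/\chi)$. Choose $\delta$ small and then $\chi$ large. This gives Eq.~(\ref{close}). The uniform bound on $\langle\nn^4\rangle$ turns convergence in trace norm into convergence of the first two moments. $\square$

\section{Wigner functions and sustained interference patterns}

\subsection{Negativity together with sub-Poissonian statistics}

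Take $d=4$, $S_0=\{0,3\}$ and $e_{0,3}=(|0\rangle\pm|3\rangle)/\sqrt2$. Each of these two vectors decays to $|2\rangle$ at rate $3/2$ and is fed from $|1\rangle$ at rate $1/2$. The rate from $|2\rangle$ to $|1\rangle$ is $2$. Solving the balance equations gives
\begin{equation}\label{four}
\rho_*=\tfrac1{13}\,{\rm diag}(2,6,3,2).
\end{equation}
This is the saturated form of the three-photon cascade of Ref.~\cite{LL}, held here by a linear force. Its Wigner function at the origin and its Mandel parameter are
\[
W(0)=-\frac6{13\pi}\simeq-0.147,\qquad Q=\frac{\langle\nn(\nn-1)\rangle}{\langle\nn\rangle}-\langle\nn\rangle=-\frac5{13}.
\]
By Proposition~\ref{hold}(a), for every $\chi\ne0$ some periodic force keeps $\min_zW<-0.14$ at all late times. By part (b), a strongly nonlinear oscillator keeps both $W(0)<-0.14$ and $Q<-0.38$ at all late times.

\subsection{Interference patterns with unbounded negativity}

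The next state is a vacuum with weak coherences to many excited levels. The choice is guided by the following count. An amplitude $\phi$ on the level $\ell^2$ produces a ring of fringes with weight of order $\phi\sqrt\ell$. It causes jumps at the rate $\ell^2\phi^2$, and each jump is followed by a cascade lasting a time of order $\ln\ell$.

Let $L\ge3$ be odd, $d=L^2+1$, $S=\{\ell^2:\ell=3,5,\dots,L\}$ and $S_0=S\cup\{0\}$. Put $h_n=\sum_{k=1}^n1/k$, $h_0=0$, and
\[
\Sigma_L=\sum_\ell\frac1{\ell\,h_{\ell^2}}=\tfrac14\ln\ln L+O(1),\qquad
\phi_{\ell^2}=\frac{(10\Sigma_L)^{-1/2}}{\ell^{3/2}h_{\ell^2}} .
\]
Then
\begin{equation}\label{sums}
\sum_{n\in S}nh_n\phi_n^2=\frac1{10},\qquad\sum_\ell\sqrt\ell\,\phi_{\ell^2}=\sqrt{\Sigma_L/10}.
\end{equation}
The vector $|\phi\rangle=\sum_{n\in S}\phi_n|n\rangle$ has $\langle\phi|\phi\rangle\le1/250$, because $nh_n>25$ on $S$. With $c_0=\sqrt{1-\langle\phi|\phi\rangle}$, define the orthonormal vectors
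\[
e_0=c_0|0\rangle+|\phi\rangle,\qquad e_n=|n\rangle-\phi_n\Big(|0\rangle+\frac{|\phi\rangle}{1+c_0}\Big),\quad n\in S .
\]
For every $j\ge1$ we have $w_{j-1,j}\ge0.99j$. The state $0$ is thus reachable from all others, and the stationary distribution $p$ is unique.

To bound $p_0$, consider the drift $g_j=\sum_iw_{ij}(h_i-h_j)$. From $j=0$ the jumps go to $n-1$, $n\in S$, at rates $n\phi_n^2$. Hence $g_0\le1/10$. For $j\ge1$ the jump to $j-1$ contributes at most $-0.99$. Upward jumps occur only in two cases:
\begin{itemize}
\item If $j\in S$, they go to $n-1$, $n\in S$, at rates at most $\phi_j^2n\phi_n^2$. They contribute at most $1/2500$.
\item If $j-1\in S_0$, they go to $n\in S$ at rates at most $\phi_n^2$. They contribute at most $1/90$.
\end{itemize}
So $g_j\le-0.9$ for $j\ge1$. Stationarity gives $\sum_jp_jg_j=0$, whence $p_0\ge0.9$. For $n\in S$ it follows that
\begin{equation}\label{coh}
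\langle n|\rho_*|0\rangle=\phi_n\Big(c_0p_0-p_n+\sum_{j\in S}\frac{p_j\phi_j^2}{1+c_0}\Big)\ge\frac34\phi_n .
\end{equation}

Write $2z=re^{i\theta}$. The angular harmonic of order $n$ of $W_{\rho_*}$ comes from the elements $\langle m+n|\rho_*|m\rangle$. All elements of $S$ are odd, so for $n\in S$ only $m=0$ contributes. Also $|W_{|n\rangle\langle0|}|=(2/\pi)e^{-r^2/2}r^n/\sqrt{n!}$. On the ring $\ell\le r\le\ell+1$ we use $\int|W|d\theta\ge|\int We^{\pm in\theta}d\theta|$ with $n=\ell^2$, and find
\[
\int_{\rm ring}|W_{\rho_*}|\,d^2z\ge|\langle n|\rho_*|0\rangle|\int_\ell^{\ell+1}\frac{e^{-r^2/2}r^{n+1}}{\sqrt{n!}}\,dr .
\]
Put $r=\ell+x$. The inequalities $n!\le e\,n^{n+1/2}e^{-n}$ and $n\ln(1+x/\ell)\ge\ell x-x^2/2$ bound the last integral from below by $\sqrt{\ell/e}\int_0^1e^{-x^2}dx\ge\frac25\sqrt\ell$. The rings are disjoint, so Eqs.~(\ref{sums}) and (\ref{coh}) give
\begin{equation}\label{lower}
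\int_{2|z|\le L+1}|W_{\rho_*}|\,d^2z\ge\frac3{10}\sqrt{\Sigma_L/10}.
\end{equation}
The derivation uses only moduli of matrix elements. It therefore applies equally to $e^{-i\chi t\nn^2}\rho_*e^{i\chi t\nn^2}$ for every $t$.

By Eq.~(\ref{wfacts}), an error $\eta$ in trace norm changes the left side of Eq.~(\ref{lower}) by at most $\eta(L+1)^2/2$. Since $\Sigma_L\to\infty$, Proposition~\ref{hold}(a) proves Theorem~\ref{t1}.

For Theorem~\ref{t2}, take the largest odd $L$ with $L^2+1\le\bar n$ and apply Proposition~\ref{hold}(b). This proves the claim for all $\bar n$ above an absolute threshold. Below that threshold we use the state (\ref{four}), which has positive negativity, and decrease $c$. $\square$

\subsection{The limit set by linear damping}

We turn to Theorem~\ref{t3}. Here $C$ denotes absolute constants. The proof balances the Tsallis entropy of order $q=1-\epsilon$, where
\[
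\epsilon=1/\ln\bar n\le1/3 .
\]
Spectral balance conditions underlie the theory of stabilizable states \cite{Sauer,LRG}, and entropy production is known to control Fisher information \cite{KS,YH}. The new step is Lemma~\ref{static}, which bounds the negativity by entropy production.

For a state $\rho$, let $p_0\ge p_1\ge\dots$ be its positive eigenvalues, and complete its eigenvectors to a basis if it has a kernel. All matrix elements below refer to this basis. Define
\begin{equation}
\EE(\rho)=\sum_{i,j}|a_{ij}|^2b_{ij},\qquad b_{ij}=\int_{p_i}^{p_j}(p_j-x)x^{-1-\epsilon}dx\ge0 ,
\end{equation}
omitting pairs with $p_i=p_j=0$.

\begin{lemma}\label{entropy}
Under the hypotheses of Theorem~\ref{t3}, the upper long-time average of $\EE(\rho(t))$ is at most $9$.
\end{lemma}

\emph{Proof.} For $\delta>0$ put $\Phi(x)=(x+\delta)^q-\delta^q$ and $\Psi=\Phi-x\Phi'$. Then $0\le\Phi\le x^q$ and $0\le\Psi\le\epsilon x^q$. By concavity,
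\[
R_{ij}=\Phi(p_i)+\Phi'(p_i)(p_j-p_i)-\Phi(p_j)=p_j[\Phi'(p_i)-\Phi'(p_j)]+\Psi(p_i)-\Psi(p_j)
\]
is nonnegative. The relation $[a,a^\dagger]=1$ gives $\sum|a_{ij}|^2[\Psi(p_i)-\Psi(p_j)]=\Tr\Psi(\rho)$. All these sums converge absolutely, since $\langle\nn\rangle<\infty$. The Hamiltonian drops out of $\Tr\Phi'(\rho)\dot\rho$, and we obtain
\[
\frac d{dt}\Tr\Phi(\rho)=\sum_{i,j}\big[(N+1)|a_{ij}|^2+N|a_{ji}|^2\big]R_{ij}-\Tr\Psi(\rho).
\]
As $\delta\downarrow0$, $R_{ij}$ increases to $q\epsilon b_{ij}$. Integration and monotone convergence yield
\begin{equation}\label{bal}
q\int_0^T\EE\,dt\le\int_0^T\Tr\rho^q\,dt+\epsilon^{-1}\Tr\rho(T)^q .
\end{equation}

Let $\nu=\sum_iip_i$. The variational principle for the displaced number operator gives $\nu\le\langle\nn\rangle-|\langle a\rangle|^2$. Since $q/\epsilon\ge2$, H\"older's inequality gives
\[
\Tr\rho^q\le(2\nu+1)^q\Big[\sum_{i\ge0}(i+\nu+1)^{-q/\epsilon}\Big]^\epsilon\le2(\nu+2)^\epsilon .
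\]
The last term of Eq.~(\ref{bal}) is thus bounded in $T$. By Jensen's inequality the average of $\EE$ is at most $2(\bar n+2)^\epsilon/q\le9$. $\square$

For a function $g$ put $\Op(g)=(2/\pi)\int g(z)\Pi_z\,d^2z$, so that $\Tr X\Op(g)=\int gW_X$. One has $[a,\Op(g)]=\Op(\partial_{\bar z}g)$ and $[a^\dagger,\Op(g)]=-\Op(\partial_zg)$. The Gaussians $k_s=e^{-|z|^2/s}/(\pi s)$ obey $k_s*k_t=k_{s+t}$ and $\partial_sk_s=\partial_z\partial_{\bar z}k_s$. We need the following estimate of Calder\'on--Vaillancourt type \cite{CV}.

\begin{lemma}\label{kernel}
Let $y$ be a Schwartz function, $0<s\le1$ and $G=\Op(k_s*y)$. For coherent states put $\mathcal K(\zeta,\zeta')=|\langle\zeta|G|\zeta'\rangle|$. Then $\mathcal K\le\sup|y|$. Both $\|G\|$ and the norm of the integral operator $\mathcal K$ on $L^2(\mathbb C)$ are at most $Cs^{-1/2}\sup|y|$.
\end{lemma}

\emph{Proof.} Put $m=(\zeta+\zeta')/2$ and $\xi=\zeta-\zeta'$. Up to a phase independent of $z$, the function $(2/\pi)\langle\zeta|\Pi_z|\zeta'\rangle$ equals $k_{1/2}(z-m)e^{2i\,{\rm Im}(z\bar\xi)}$. A Gaussian integral gives
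\[
\mathcal K=e^{-s|\xi|^2/(1+2s)}|\Gamma(m,\xi)|,\qquad
\Gamma=\int y(z)\,k_{s+1/2}(z-m)\,e^{2i\,{\rm Im}(z\bar\xi)/(1+2s)}d^2z .
\]
Thus $|\Gamma|\le\sup|y|$, and Plancherel's theorem gives $\int|\Gamma|^2d^2\xi\le C\sup|y|^2$ for each $m$.

Tile the plane by squares of side $s^{-1/2}$. When $\zeta$ and $\zeta'$ range over two squares at distance $R$, the point $m$ ranges over a square of area $1/s$. The corresponding block of $\mathcal K$ therefore has Hilbert--Schmidt norm at most $Cs^{-1/2}e^{-sR^2/3}\sup|y|$. Schur's test on the blocks bounds the integral operator. The bound on $\|G\|$ follows because $\psi\mapsto\pi^{-1/2}\langle\zeta|\psi\rangle$ is an isometry. $\square$

\begin{lemma}\label{static}
Every state with finite $\langle\nn\rangle$ satisfies $\Neg(\rho)\le C\,[1+\EE(\rho)]\sqrt{\ln(1/\epsilon)}$.
\end{lemma}

\emph{Proof.} We may assume $\EE<\infty$. Then $a_{ij}=0$ whenever $p_i=0<p_j$. Put $A=\sqrt\rho$, $B=[a,A]$ and $I=\|B\|_2^2$, so that $B_{ij}=a_{ij}(\sqrt{p_j}-\sqrt{p_i})$.

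\emph{(i) Sorting the transitions.} Since $x^{-\epsilon}\ge1$ on $(0,1]$,
\[
b_{ij}\ge p_j\ln(p_j/p_i)-p_j+p_i\ge(\sqrt{p_j}-\sqrt{p_i})^2 .
\]
Hence $I\le\EE$. Let $\mathcal S_0$ be the set of pairs with $p_j<e^2p_i$. For $m\ge1$ let $\mathcal S_m$ be the set with $2^m\le\ln(p_j/p_i)<2^{m+1}$. Put $I_m=\sum_{\mathcal S_m}|B_{ij}|^2$ and $\mu_m=(e^{\epsilon2^{m-1}}-1)/\epsilon$. On $\mathcal S_m$ with $m\ge1$,
\[
b_{ij}\ge\frac{p_j}2\int_{p_i}^{p_j/2}x^{-1-\epsilon}dx\ge\frac{p_j}{2}\,\frac{(p_j/2p_i)^\epsilon-1}{\epsilon}\ge\frac{p_j\mu_m}2 .
\]
Also $\mu_0\le1$. Therefore
\begin{equation}\label{weights}
\sum_m\mu_mI_m\le2\EE,\qquad\sum_m2^m/\mu_m\le C\ln(1/\epsilon).
\end{equation}
In the second sum each term is at most $2$, and the terms with $\epsilon2^{m-1}\ge1$ add up to $O(1)$.

\emph{(ii) Testing the Wigner function.} Let $g$ be real, smooth and compactly supported, with $|g|\le1$. Put
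\[
G_s=\Op(k_s*g),\quad Y_s=[a^\dagger,G_s],\quad Z=\int_0^{1/2}G_s\,ds,\quad Y=[a^\dagger,Z].
\]
We have $Y_s=\Op(k_{s/2}*y)$ with $y=-\partial_zk_{s/2}*g$ and $\sup|y|\le Cs^{-1/2}$. Treating second derivatives in the same way, Lemma~\ref{kernel} gives
\begin{equation}\label{norms}
\|G_s\|\le Cs^{-1/2},\quad\|Y_s\|\le Cs^{-1},\quad\|[a^\dagger,Y_s^\dagger]\|\le Cs^{-3/2},\quad\|Z\|\le C .
\end{equation}
The Husimi function $k_{1/2}*W_\rho$ is a probability density, so $\Tr\rho G_{1/2}\le1$. Also $G_0-G_{1/2}=[a,Y]$. Hence
\[
\int gW_\rho-1\le\Tr\rho[a,Y]=-\Tr BAY-\Tr ABY .
\]
Now $\Tr ABY=\Tr A[a,A][a^\dagger,Z]$, while $(\Tr BAY)^*=\Tr A[a^\dagger,A][a,Z]$. Move the commutators off $Z$ and use $[a^\dagger,[a,A]]=[a,[a^\dagger,A]]$. The difference of these two traces is then $\Tr Z(B^\dagger B-BB^\dagger)$. This identity is algebraic for Fock truncations of $A$. It extends to $A$ because $aA$ and $Aa$ are Hilbert--Schmidt. Consequently
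\begin{equation}\label{test}
\int gW_\rho-1\le CI+2\Big|\sum_{i,j}B_{ij}\sqrt{p_j}\,Y_{ji}\Big| .
\end{equation}

\emph{(iii) Coarse fringes.} Fix $0<s_0\le1/2$ and split $Y=Y^>+Y^<$, where $Y^>=\int_{s_0}^{1/2}Y_s\,ds$. We have $\|[a^\dagger,\rho]\|_1\le2\sqrt I$. For $s\le t$, Eq.~(\ref{norms}) gives
\[
|\Tr\rho Y_sY_t^\dagger|=|\Tr G_s[a^\dagger,Y_t^\dagger\rho]|\le Cs^{-1/2}\big(t^{-3/2}+t^{-1}\sqrt I\big).
\]
The terms with $s>t$ are complex conjugates of these. Integration yields
\begin{equation}\label{coarse}
\sum_{i,j}p_j|Y^>_{ji}|^2\le C\big[\ln(1/s_0)+\sqrt I\big].
\end{equation}

\emph{(iv) Fine fringes.} For $0<v\le1$ let $A_v=\int k_v(z)D(z)AD(z)^\dagger d^2z$, so that $W_{A_v}=k_v*W_A$. Since $W_B=\partial_{\bar z}W_A$, Plancherel's theorem and $1-e^{-x}\le\sqrt x$ give $\|A-A_v\|_2\le\sqrt{vI}$. Since $A\ge0$ and $k_v\le k_1/v$,
\[
0\le A_v\le v^{-1}A_1=v^{-1}\int\kappa(\zeta)|\zeta\rangle\langle\zeta|\,d^2\zeta ,
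\]
where $\kappa=k_{1/2}*W_A\ge0$ and $\int\kappa^2\le1/\pi$. Apply Lemma~\ref{kernel} to $Y_s$, using $\mathcal K^2\le\mathcal K\sup|y|$. It gives $\Tr A_vY_sA_vY_s^\dagger\le Cv^{-2}s^{-3/2}$. Replacing $A_v$ by $A$ changes this trace by at most $2\|Y_s\|^2\sqrt{vI}$. The choice $v=s^{1/5}$ yields
\[
\|A^{1/2}Y_sA^{1/2}\|_2^2\le Cs^{-19/10}(1+\sqrt I).
\]
Taking square roots and integrating over $0<s<s_0$, we obtain
\begin{equation}\label{fine}
\sum_{i,j}\sqrt{p_ip_j}\,|Y^<_{ji}|^2\le Cs_0^{1/10}(1+\sqrt I).
\end{equation}

\emph{(v) Summation.} On $\mathcal S_m$ we have $p_j\le e^{2^m}\sqrt{p_ip_j}$. Equations (\ref{coarse}) and (\ref{fine}), with $s_0=\exp(-10\cdot2^m)$, give
\[
\sum_{\mathcal S_m}p_j|Y_{ji}|^2\le C2^m(1+\sqrt I).
\]
By the Cauchy--Schwarz inequality and Eq.~(\ref{weights}), the sum in Eq.~(\ref{test}) is at most
\[
C(1+\sqrt I)^{1/2}\sum_m\sqrt{2^mI_m}\le C(1+\sqrt\EE)^{1/2}\sqrt{\EE\ln(1/\epsilon)} .
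\]
Taking the supremum over $g$ proves the lemma. $\square$

Averaging Lemma~\ref{static} in time and using Lemma~\ref{entropy} proves Theorem~\ref{t3}, because $\ln(1/\epsilon)=\ln\ln\bar n$. $\square$

By Markov's inequality, a negativity of at least $M$ can occupy at most a fraction $C\sqrt{\ln\ln\bar n}/M$ of the time. In particular, a negativity that grows as a power of $\bar n$ is confined to a vanishing part of the period, whatever the modulation.

\section{CONCLUSION}

We have shown that periodic modulation of a linear force can keep the Wigner function of a damped Kerr oscillator negative at all times after the transient. The negativity can be made arbitrarily large for every nonzero $\chi/\gamma$. It is carried by weak coherences between the vacuum and many excited levels. Over all Hamiltonians, the largest negativity sustainable at mean excitation number $\bar n$ is of order $\sqrt{\ln\ln\bar n}$, and the modulated Kerr oscillator attains this order.

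These are statements about the model (\ref{me}), with no restriction on the strength or bandwidth of the force. The growth is so slow that large sustained negativity is a matter of principle, and small cascades such as Eq.~(\ref{four}) are the natural experimental targets. The constructions assume a vacuum reservoir, and Theorem~\ref{t2} lets $\chi$ depend on $\bar n$. We have not determined the optimal constants, or the optimal growth with $\bar n$ at fixed $\chi/\gamma$.

\end{document}
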